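\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\w{\wedge}
\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\K{{\mathcal K}}
\def\Pr{{\mathcal P}}
\def\E{{\mathcal E}}
\def\Ok{{\mathcal O}}
\def\I{{\mathcal I}}
\def\m{{\mathfrak m}}
\def\Re{{\rm Re\,}}
\def\dist{{\rm dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{preremark}{Remark}
\newtheorem{preex}{Example}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}

\numberwithin{equation}{section}

\title[Formal functions and the $\dbar$-equation]
{Formal functions and the $\dbar$-equation on an analytic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi\colon\tilde X\to X$ be a resolution of a Stein space of pure
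dimension. We show that every smooth $\dbar$-closed $(0,q)$-form on $X$,
$q\ge1$, becomes $\dbar$-exact on $\tilde X$. This gives a short proof of the
theorem of Andersson and Samuelsson on homotopy operators for $\dbar$ with
polynomial growth at the singular locus. It also shows that the solutions can be
taken locally square integrable, and locally bounded when $q=1$. The proof
combines a one-variable computation with classical theorems of Hironaka and
Grauert.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a reduced analytic space of pure dimension $d$, and $\Ok_X$
is its sheaf of strongly holomorphic functions. A $(0,q)$-form on $X_{reg}$ is
called smooth on $X$ if, near each point of $X$, it is induced by a smooth form
in the ambient space of a local embedding. These forms make up a complex
$\E_{0,*}(X)$ under $\dbar$. It can fail to be exact already for the germ of a
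plane curve, see \cite[Section~1]{AS1}. Henkin and Polyakov, \cite{HP}, found
that on a reduced complete intersection in a pseudoconvex domain, closed forms
of positive degree are nevertheless exact on $X_{reg}$. Andersson and Samuelsson
extended this to all Stein spaces. Their main result, \cite[Theorem~1.1]{AS1},
is the following, and the purpose of this note is to give a simple proof of it.

\begin{thm}[Andersson--Samuelsson]\label{main}
Suppose that $\Omega\subset\C^n$ is a pseudoconvex domain, $Z\subset\Omega$ is
a pure-dimensional analytic subvariety, and $\omega\subset\subset\Omega$. Then
one can find linear operators
$$
\K\colon\E_{0,q+1}(Z)\to\E_{0,q}(Z_{reg}\cap\omega),\quad q\ge0,\qquad
\Pr\colon\E_{0,0}(Z)\to\Ok(\omega),
$$
and a number $M$ such that, on $Z_{reg}\cap\omega$,
\begin{align}
\phi&=\dbar\K\phi+\K(\dbar\phi), &&\phi\in\E_{0,q}(Z),\ q>0,\label{kop1}\\
\phi&=\K(\dbar\phi)+\Pr\phi, &&\phi\in\E_{0,0}(Z),\label{kop2}\\
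|\K\phi|&\le C_\phi\,\delta^{-M}, &&\phi\in\E_{0,q}(Z),\ q>0.\label{asymp}
\end{align}
Here $\delta$ denotes the distance to $Z_{sing}$, with $\delta=1$ if $Z$ is
smooth.
\end{thm}

The proof in \cite{AS1}, and its later versions in \cite{AS2} and \cite{AS3},
start from the residue current that Andersson and Wulcan, \cite{AW1}, attach to
a free resolution of $\Ok_Z$ by means of Hironaka's theorem. One needs the
standard extension property of this current, which rests on the calculus of
pseudomeromorphic currents, \cite{AW2}, and on codimension estimates for free
resolutions. One also needs its growth at $Z_{sing}$. The current is then
inserted, with Hefer forms, into a weighted integral formula in the ambient
space, which is restricted to $Z$ by a limit process.

We bypass these steps by solving the equation on a resolution. By a
\emph{resolution} of $X$ we mean a proper holomorphic map
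$\pi\colon\tilde X\to X$ from a complex manifold such that $\pi^{-1}(X_{reg})$
is dense in $\tilde X$ and is mapped biholomorphically onto $X_{reg}$. We
identify these two sets. Each $\phi\in\E_{0,q}(X)$ has a smooth pull-back
$\pi^*\phi$ to $\tilde X$, which by density does not depend on the local ambient
representatives, and $\dbar\pi^*\phi=\pi^*\dbar\phi$.

\begin{thm}\label{upstairs}
Let $\pi\colon\tilde X\to X$ be a resolution of a Stein space of pure dimension,
and let $\phi\in\E_{0,q}(X)$ be $\dbar$-closed.

\smallskip
\noindent(i)\ If $q\ge1$, then $\pi^*\phi=\dbar u$ for some smooth
$(0,q-1)$-form $u$ on $\tilde X$.

\smallskip
\noindent(ii)\ If $q=0$, then $\phi\in\Ok(X)$.
\end{thm}

Part (ii) is due to Malgrange, \cite{Ma1}, see also \cite{Sp}; here it comes out
of the same argument as (i). We are not aware of an earlier statement of (i).
Notice that $H^q(\tilde X,\Ok_{\tilde X})$ is nonzero in general, so it matters
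that $\phi$ is smooth on $X$ and not only on $\tilde X$; see
Example~\ref{cone}. Theorem~\ref{main} follows from Theorem~\ref{upstairs} by
linear algebra and the \L ojasiewicz inequality. The existence theorem for Stein
spaces in \cite{AS1} follows as well, with no patching of local solutions and
with a sharper conclusion.

\begin{cor}\label{stein}
Let $X$ be a Stein space of pure dimension and let $\phi\in\E_{0,q}(X)$,
$q\ge1$, be $\dbar$-closed. Then $\dbar\psi=\phi$ has a smooth solution on
$X_{reg}$ that, locally on $X$, grows at most polynomially at $X_{sing}$ and is
square integrable. If $q=1$, then $\psi$ is locally bounded on $X$.
\end{cor}

We obtain Theorem~\ref{main} in full, and $\K\phi$ and $\Pr\phi$ will even be
defined on all of $Z_{reg}$ and $\Omega$, respectively. However, our operators
depend on choices of bases, and we claim neither continuity nor an integral
representation for them. The explicit kernels in \cite{AS1} have further
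applications that are not reproved here, for instance to data of class $C^k$ and
to the construction of a class in $H^q(X,\Ok_X)$ when $X$ is not Stein.

The earlier work closest in method is that of Forn\ae ss, \O vrelid and
Vassiliadou, \cite{FOV}. They solve $\dbar$ for forms that vanish to high order
on $X_{sing}$ by passing to a resolution, using Grauert's direct image theorem,
and returning by \L ojasiewicz inequalities. We follow this scheme. The point
added here is that no vanishing need be assumed if one works over one point
$x\in X$ at a time. If $z$ are ambient coordinates centered at $x$, then each
term of a smooth form of positive degree contains some $d\bar z_j$. For this
reason the form can be divided, as a $\dbar$-closed current, by any power of the
ideal of the fiber over $x$. Its cohomology class thus vanishes to infinite
order along the fiber, and the theorem on formal functions shows that the class
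is zero near the fiber. The division rests on the well-known fact that a residue
current is annihilated by $\bar h$ and $d\bar h$ if $h$ is holomorphic and
vanishes on its support. This fact is basic also in the earlier proofs, see
\cite{AW2} and \cite[Proposition~2.3]{AS3}. We need only the case of a monomial,
and we include a proof.

The division is carried out in Section~\ref{pvsec}, and the theorems are proved
in Section~\ref{pfs}. The routine estimate behind \eqref{asymp} is in
Section~\ref{asympsec}, and Section~\ref{exsec} contains an example.

\section{A principal value current associated to a fiber}\label{pvsec}

Let $z=(z_1,\ldots,z_n)$ be a tuple of holomorphic functions on a complex
manifold $Y$, and assume that the ideal sheaf $\I$ they generate is
\emph{locally monomial}. This means that near each point there are coordinates
$t$ and a multi-index $a$, possibly zero, such that $\I$ is generated by $t^a$.
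Then $z=t^az'$, where $z'$ is a holomorphic tuple without common zeros.

Fix an integer $k\ge1$. The invertible sheaf $\I^k$ is the sheaf of sections of
a line bundle $L$, and the inclusion $\I^k\to\Ok_Y$ is multiplication by a
holomorphic section $s$ of $L^{-1}$. In the natural local frame, $s=t^{ka}$. The
current in the next lemma is the principal value $1/s$ of \cite{HL}. We define
it by analytic continuation, in the manner of \cite{At}.

\begin{lma}\label{pv}
There is an $L$-valued $(0,0)$-current $T$ on $Y$ such that
\begin{equation}\label{Teq}
sT=1,\qquad \bar z_j\,\dbar T=0,\quad j=1,\ldots,n.
\end{equation}
\end{lma}

\begin{proof}
Let $T_\lambda=|z|^{2\lambda}/s$. In a chart as above, with $b=ka$, we have
$T_\lambda=|z'|^{2\lambda}|t^a|^{2\lambda}/t^b$. The factor $|z'|^{2\lambda}$ is
smooth, and entire in $\lambda$. For large $\Re\lambda$,
$$
\frac{|t^a|^{2\lambda}}{t^b}=
\Big(\prod_i\prod_{\ell=1}^{b_i}\frac1{a_i\lambda+\ell}\Big)\,
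\frac{\partial^{|b|}}{\partial\bar t^{\,b}}
\Big(|t^a|^{2\lambda}\,\frac{\bar t^{\,b}}{t^b}\Big).
$$
The function in the last parenthesis depends holomorphically on $\lambda$, with
values in $L^1_{loc}$, in a half-plane $\Re\lambda>-\epsilon$. Hence $T_\lambda$
has a current-valued analytic continuation to such a half-plane. By uniqueness
of analytic continuation, the values at $\lambda=0$ in the various charts define
a global current $T$. Since $sT_\lambda=|z|^{2\lambda}$, we have $sT=1$.

The form
$$
\theta_j=\bar z_j\,\dbar\log|z|^2=
\bar z_j'\,\bar t^{\,a}\Big(\dbar\log|z'|^2+\sum_i a_i\frac{d\bar t_i}{\bar t_i}\Big)
$$
is smooth, because $\bar t_i$ divides $\bar t^{\,a}$ whenever $a_i\neq0$. The
identity $\bar z_j\dbar T_\lambda=\lambda T_\lambda\theta_j$ holds for large
$\Re\lambda$, and hence for $\Re\lambda>-\epsilon$. At $\lambda=0$ it gives
$\bar z_j\dbar T=0$.
\end{proof}

Recall that the cohomology of a holomorphic line bundle on a manifold is
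computed by the Dolbeault complex of currents as well as by that of smooth
forms, and that the inclusion of forms into currents induces the identity on
cohomology.

\begin{prop}\label{division}
Let $\alpha$ be a smooth $\dbar$-closed $(0,q)$-form on $Y$, $q\ge0$, such that
\begin{equation}\label{shape}
\alpha=\sum_j d\bar z_j\w\xi_j+\sum_j\bar z_j\eta_j+\sum_{|\beta|=k}z^\beta\gamma_\beta
\end{equation}
for some smooth forms $\xi_j,\eta_j,\gamma_\beta$. Then the class of $\alpha$ in
$H^q(Y,\Ok_Y)$ is mapped to zero in $H^q(Y,\Ok_Y/\I^k)$.
\end{prop}

\begin{proof}
Applying $\dbar$ to the equations \eqref{Teq} we get $s\dbar T=0$ and
$d\bar z_j\w\dbar T=0$. Each $z^\beta$ with $|\beta|=k$ is locally a multiple of
$s$. Thus every term in \eqref{shape} annihilates $\dbar T$, and so
$$
\dbar(T\alpha)=\dbar T\w\alpha=0.
$$
The $L$-valued current $T\alpha$ therefore defines a class in $H^q(Y,\I^k)$,
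whose image in $H^q(Y,\Ok_Y)$ is the class of $sT\alpha=\alpha$. The proposition
follows since the composition $\I^k\to\Ok_Y\to\Ok_Y/\I^k$ is zero.
\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{upstairs}}\label{pfs}

Besides Cartan's Theorem~B we use three classical results.

\smallskip
\noindent{\bf Hironaka's theorems} (\cite{AHV}, \cite{BM}).
Every reduced analytic space that is countable at infinity has a resolution.
Moreover, given a coherent ideal sheaf with nowhere dense zero set on a complex
manifold, each compact set has a neighborhood $V$ with a proper modification
$\mu\colon Y\to V$ such that $Y$ is smooth and the pull-back of the ideal is
locally monomial.

\smallskip
\noindent{\bf Grauert's theorems} (\cite{Gr}, see also \cite[Chapter~III]{BS}).
Let $\rho\colon Y\to U$ be a proper holomorphic map of analytic spaces. Then the
sheaves $R^q\rho_*\Ok_Y$, $q\ge0$, are coherent. Let $\m$ denote the ideal sheaf
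of a point $x\in U$, as well as its stalk at $x$, and put
\begin{equation}\label{Gdef}
G=(R^q\rho_*\Ok_Y)_x,\qquad G_k=\big(R^q\rho_*(\Ok_Y/\m^k\Ok_Y)\big)_x.
\end{equation}
Then the natural map
\begin{equation}\label{formal}
\varprojlim_k G/\m^kG\longrightarrow\varprojlim_k G_k
\end{equation}
is an isomorphism. This is the comparison theorem, or theorem on formal
functions. We only use that \eqref{formal} is injective.

\smallskip
\noindent{\bf Krull's intersection theorem.}
If $G$ is a finitely generated module over a Noetherian local ring with maximal
ideal $\m$, then $\bigcap_k\m^kG=0$.

\begin{proof}[Proof of Theorem~\ref{upstairs}]
There is nothing to prove if $d=0$, so let $d\ge1$. Fix $x\in X$. Realize a
neighborhood $U$ of $x$ as a subvariety of a ball in $\C^n$ centered at $x=0$,
so small that $\phi$ is induced by a smooth $(0,q)$-form $\Phi$ in the ball. The
fiber $\pi^{-1}(x)$ is compact and nowhere dense. After shrinking the ball we
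can therefore find a proper modification $\mu\colon Y\to\pi^{-1}(U)$, with $Y$
smooth, such that $\I=\m\Ok_Y$ is locally monomial. The components of the proper
surjection
$$
\rho=\pi\circ\mu\colon Y\to U\subset\C^n
$$
generate $\I$, so they form a tuple $z$ as in Section~\ref{pvsec}. Let $G$ and
$G_k$ be given by \eqref{Gdef}. Then $G$ is a finitely generated
$\Ok_{X,x}$-module, and the $\dbar$-closed form $\rho^*\Phi=\mu^*\pi^*\phi$
defines an element $c\in G$.

\smallskip
(i)\ Since $q\ge1$, each term of $\Phi$ contains a factor $d\bar z_j$. Thus
$\rho^*\Phi$ has the form \eqref{shape} for every $k$, with only the first sum
present. By Proposition~\ref{division}, $c$ is mapped to zero in every $G_k$.
Since \eqref{formal} is injective, $c\in\m^kG$ for all $k$, and so $c=0$ by
Krull's theorem.

This means that, after shrinking $U$ again, $\mu^*\pi^*\phi=\dbar v$ for a
smooth form $v$ on $\rho^{-1}(U)$. As $\mu$ is proper, and biholomorphic outside
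sets of measure zero,
$$
\pi^*\phi=\mu_*\mu^*\pi^*\phi=\dbar\mu_*v
$$
as currents on $\pi^{-1}(U)$. Hence the cohomology class of $\pi^*\phi$ vanishes
there. The point $x$ was arbitrary, so the global class of $\pi^*\phi$ lies in
the kernel of the natural map
\begin{equation}\label{leray}
H^q(\tilde X,\Ok_{\tilde X})\to H^0(X,R^q\pi_*\Ok_{\tilde X}).
\end{equation}
The sheaves $R^j\pi_*\Ok_{\tilde X}$ are coherent and $X$ is Stein, so they have
no higher cohomology. By the Leray spectral sequence, \eqref{leray} is therefore
an isomorphism. Thus the class of $\pi^*\phi$ is zero, which proves (i).

\smallskip
(ii)\ Now $\Phi$ is a function. Let
$$
p_k(z)=\sum_{|\beta|<k}\frac{\partial^{|\beta|}\Phi}{\partial z^\beta}(0)\,
\frac{z^\beta}{\beta!}.
$$
By Taylor's formula, $\Phi-p_k$ is a combination, with smooth coefficients, of
the $\bar z_j$ and the $z^\beta$ with $|\beta|=k$. So
Proposition~\ref{division} applies to $\rho^*(\Phi-p_k)$, and shows that
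$c-\rho^*p_k$ is mapped to zero in $G_k$. Since $p_{k+1}-p_k\in\m^k$, the
sequence $(c-\rho^*p_k)_k$ defines an element of $\varprojlim G/\m^kG$, and this
element is in the kernel of \eqref{formal}. Hence $c-\rho^*p_k\in\m^kG$ for all
$k$. Krull's theorem, applied to $G/\rho^*\Ok_{X,x}$, now gives $c=\rho^*f$ for
some $f\in\Ok_{X,x}$. As $\rho$ is surjective, $\phi=f$ near $x$.
\end{proof}

What remains is the standard construction of a homotopy for complexes of vector
spaces.

\begin{proof}[Proof of Theorem~\ref{main}]
The variety $Z$ is Stein; let $\pi\colon\tilde Z\to Z$ be a resolution. Let
$N^q$ be the kernel of $\dbar$ in $\E_{0,q}(Z)$, and choose linear subspaces
$W^q$ and $V^{q+1}$ such that
$$
\E_{0,q}(Z)=N^q\oplus W^q,\qquad N^{q+1}=\dbar W^q\oplus V^{q+1},\qquad q\ge0.
$$
By Theorem~\ref{upstairs}~(i), applied to each element of a basis of $V^{q+1}$,
there is a linear map $S\colon V^{q+1}\to\E_{0,q}(\tilde Z)$ with
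$\dbar Sv=\pi^*v$.

Let $q\ge1$. Since $\dbar$ is injective on $W^{q-1}$, each $\phi\in\E_{0,q}(Z)$
can be written in a unique way as
$$
\phi=\dbar w'+v+w,\qquad w'\in W^{q-1},\ v\in V^q,\ w\in W^q.
$$
We put
$$
\tilde\K\phi=\pi^*w'+Sv\in\E_{0,q-1}(\tilde Z).
$$
Then $\dbar\tilde\K\phi=\pi^*(\dbar w'+v)$. Moreover, $\dbar\phi=\dbar w$, so
$\tilde\K(\dbar\phi)=\pi^*w$. Thus
\begin{equation}\label{up1}
\pi^*\phi=\dbar\tilde\K\phi+\tilde\K(\dbar\phi).
\end{equation}

By Theorem~\ref{upstairs}~(ii), $N^0=\Ok(Z)$. The restriction map
$\Ok(\Omega)\to\Ok(Z)$ is surjective by Cartan's Theorem~B, so it has a linear
right inverse $E$. If $\phi=f+w\in\E_{0,0}(Z)$, with $f\in N^0$ and $w\in W^0$,
then $\tilde\K(\dbar\phi)=\pi^*w$, and so
\begin{equation}\label{up2}
\pi^*\phi=\tilde\K(\dbar\phi)+\pi^*Ef.
\end{equation}

Now let $\K\phi$ be the restriction of $\tilde\K\phi$ to $Z_{reg}\cap\omega$,
and let $\Pr\phi$ be the restriction of $Ef$ to $\omega$. Then \eqref{up1} and
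\eqref{up2} give \eqref{kop1} and \eqref{kop2}. The smooth form $\tilde\K\phi$
is bounded on the compact set $\pi^{-1}(Z\cap\overline\omega)$, so \eqref{asymp}
follows from Lemma~\ref{growth} below, with an exponent $M$ that is independent
of $\phi$ and $q$.
\end{proof}

\section{The asymptotic estimate}\label{asympsec}

Let $\pi\colon\tilde Z\to Z$ be a resolution of a subvariety $Z\subset\Omega$ of
pure dimension $d$, and let $\omega\subset\subset\Omega$. We write $|\cdot|$ for
the norm of forms on $Z_{reg}$ induced from $\C^n$, and $|\cdot|_{\tilde Z}$ for
the norm given by some Hermitian metric on $\tilde Z$. The following comparison
is contained in \cite[Lemma~3.1]{FOV}.

\begin{lma}\label{growth}
There are constants $C$ and $M$ such that $|u|\le C\delta^{-M}|u|_{\tilde Z}$ on
$Z_{reg}\cap\omega$, for all $q$ and all $(0,q)$-forms $u$.
\end{lma}

The proof uses the \L ojasiewicz inequality, \cite[Theorem~IV.4.1]{Ma2}: if $g$
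is real-analytic in an open subset of $\R^N$, with zero set $A\neq\emptyset$,
then on each compact subset $|g|\ge c\,\dist(\cdot,A)^m$ for some $c,m>0$.

\begin{proof}
We may assume that $d\ge1$. Since $\delta$ is bounded on $\omega$, we may also
replace it by $\min(\delta,1)$. Cover $\pi^{-1}(Z\cap\overline\omega)$ by
finitely many coordinate balls $B$, each relatively compact in a larger
coordinate ball $B'$ on which $\pi$ has bounded first derivatives. It is enough
to consider one of them.

Let $J(t)$ be the $n\times d$ Jacobian matrix of $\pi$ in $B'$, and put
$g=\det(J^*J)$. This function is real-analytic, and it is positive over
$Z_{reg}$. So $\pi$ maps the zero set $A$ of $g$ into $Z_{sing}$, and therefore
$\delta(\pi(t))\lesssim\dist(t,A)$. By the \L ojasiewicz inequality, or
trivially if $A=\emptyset$, we get $g(t)\gtrsim\delta(\pi(t))^m$ on $B$ for some
$m>0$. The eigenvalues of $J^*J$ are bounded and their product is $g$, so the
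smallest one is $\gtrsim\delta^m$. The differential of $\pi^{-1}$ thus has norm
$\lesssim\delta^{-m/2}$ on $Z_{reg}\cap\pi(B)$. Hence
$|u|\lesssim\delta^{-mq/2}|u|_{\tilde Z}$ there, and we can take $M=md/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{stein}]
Let $\psi$ be the restriction to $X_{reg}$ of the form $u$ in
Theorem~\ref{upstairs}~(i). It has polynomial growth by Lemma~\ref{growth},
applied in local embeddings. If $\kappa$ is the Euclidean K\"ahler form of such
an embedding, then $|\psi|^2\kappa^d$ is a constant times
$\psi\w\bar\psi\w\kappa^{d-q+1}$, since $\psi$ has bidegree $(0,q-1)$. This form
extends smoothly to $\tilde X$ and $\pi$ is proper, so $\psi$ is locally square
integrable. If $q=1$, then $u$ is a continuous function, and so $\psi$ is
locally bounded on $X$.
\end{proof}

\begin{remark}
For closed data one can also control the constant, by the open mapping argument
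in \cite[Lemma~4.2]{FOV}. In the setting of Theorem~\ref{main}, with $q\ge1$,
the pairs $(\Phi,u)$ in $\E_{0,q}(\Omega)\times\E_{0,q-1}(\tilde Z)$ with
$\dbar u=\pi^*\Phi$ form a Fr\'echet space. By Theorem~\ref{upstairs}, its
projection to the Fr\'echet space $\{\Phi;\ \pi^*\dbar\Phi=0\}$ is surjective,
and hence open. In view of Lemma~\ref{growth}, there are therefore constants
$C,N$ and a compact set $Q$, $\overline\omega\subset Q\subset\Omega$, such that
for each such $\Phi$ the equation $\dbar\psi=\Phi$ has a smooth solution on
$Z_{reg}\cap\omega$ with $|\psi|\le C\|\Phi\|_{C^N(Q)}\delta^{-M}$.
\end{remark}

\section{An example}\label{exsec}

We finally show that smoothness on $X$ cannot be replaced by smoothness on
$\tilde X$, even if one only asks for a solution on $X_{reg}$.

\begin{ex}\label{cone}
Let $X\subset\C^3$ be the cone over a smooth plane cubic $\Gamma$. Blowing up
the vertex gives a resolution $\tilde X$, which is the total space of a line
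bundle $p\colon\tilde X\to\Gamma$. Let $\eta$ be a nonzero antiholomorphic
$1$-form on $\Gamma$. Then $p^*\eta$ is smooth and $\dbar$-closed on $\tilde X$.

Suppose that $\dbar\psi=p^*\eta$ on $X_{reg}$. After averaging over the
rotations $z\mapsto e^{i\vartheta}z$, we may assume that $\psi$ is invariant. On
each punctured line of the cone, $\psi$ is then holomorphic and rotation
invariant, hence constant. So $\psi$ descends to a solution of $\dbar\psi=\eta$
on $\Gamma$. This contradicts Stokes' theorem, since
$\int_\Gamma\eta\w\bar\eta\neq0$.

The obstruction is seen already on the fiber $\pi^{-1}(0)\simeq\Gamma$, where
$p^*\eta$ restricts to $\eta$. By contrast, each $d\bar z_j$ restricts to zero
on the fiber, and hence so does every $(0,1)$-form that is smooth on $X$.
Proposition~\ref{division} is the corresponding statement for all infinitesimal
neighborhoods of the fiber.
\end{ex}

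\def\listing#1#2#3{{\sc #1}:\ {\it #2},\ #3.}

\begin{thebibliography}{99}

\bibitem{AS1}\listing{M.\ Andersson \& H.\ Samuelsson}
{Koppelman formulas and the $\dbar$-equation on an analytic space}
{arXiv:0801.0710}

\bibitem{AS2}\listing{M.\ Andersson \& H.\ Samuelsson}
{Weighted Koppelman formulas and the $\dbar$-equation on an analytic space}
{J.\ Funct.\ Anal.\ {\bf 261} (2011), 777--802}

\bibitem{AS3}\listing{M.\ Andersson \& H.\ Samuelsson}
{A Dolbeault--Grothendieck lemma on complex spaces via Koppelman formulas}
{Invent.\ Math.\ {\bf 190} (2012), 261--297}

\bibitem{AW1}\listing{M.\ Andersson \& E.\ Wulcan}
{Residue currents with prescribed annihilator ideals}
{Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ {\bf 40} (2007), 985--1007}

\bibitem{AW2}\listing{M.\ Andersson \& E.\ Wulcan}
{Decomposition of residue currents}
{J.\ Reine Angew.\ Math.\ {\bf 638} (2010), 103--118}

\bibitem{AHV}\listing{J.\ M.\ Aroca, H.\ Hironaka \& J.\ L.\ Vicente}
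{Desingularization theorems}
{Mem.\ Mat.\ Inst.\ Jorge Juan {\bf 30}, Madrid, 1977}

\bibitem{At}\listing{M.\ F.\ Atiyah}
{Resolution of singularities and division of distributions}
{Comm.\ Pure Appl.\ Math.\ {\bf 23} (1970), 145--150}

\bibitem{BS}\listing{C.\ B\u anic\u a \& O.\ St\u an\u a\c sil\u a}
{Algebraic methods in the global theory of complex spaces}
{John Wiley \& Sons, London, 1976}

\bibitem{BM}\listing{E.\ Bierstone \& P.\ Milman}
{Canonical desingularization in characteristic zero by blowing up the maximum
strata of a local invariant}
{Invent.\ Math.\ {\bf 128} (1997), 207--302}

\bibitem{FOV}\listing{J.\ E.\ Forn\ae ss, N.\ \O vrelid \& S.\ Vassiliadou}
{Semiglobal results for $\dbar$ on a complex space with arbitrary singularities}
{Proc.\ Amer.\ Math.\ Soc.\ {\bf 133} (2005), 2377--2386; arXiv:math/0401171}

\bibitem{Gr}\listing{H.\ Grauert}
{Ein Theorem der analytischen Garbentheorie und die Modulr\"aume komplexer
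Strukturen}
{Publ.\ Math.\ IH\'ES {\bf 5} (1960), 5--64}

\bibitem{HP}\listing{G.\ Henkin \& P.\ Polyakov}
{The Grothendieck--Dolbeault lemma for complete intersections}
{C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I Math.\ {\bf 308} (1989), 405--409}

\bibitem{HL}\listing{M.\ Herrera \& D.\ Lieberman}
{Residues and principal values on complex spaces}
{Math.\ Ann.\ {\bf 194} (1971), 259--294}

\bibitem{Ma1}\listing{B.\ Malgrange}
{Sur les fonctions diff\'erentiables et les ensembles analytiques}
{Bull.\ Soc.\ Math.\ France {\bf 91} (1963), 113--127}

\bibitem{Ma2}\listing{B.\ Malgrange}
{Ideals of differentiable functions}
{Oxford University Press, London, 1966}

\bibitem{Sp}\listing{K.\ Spallek}
{Differenzierbare und holomorphe Funktionen auf analytischen Mengen}
{Math.\ Ann.\ {\bf 161} (1965), 143--162}

\end{thebibliography}

\end{document}
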